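\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\usepackage{natbib}

\newtheorem{result}{Result}
\newtheorem{aresult}{Result}
\renewcommand{\thearesult}{A\arabic{aresult}}
\newcommand{\CER}{\text{CER}}
\newcommand{\TP}{\text{TP}_2}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\blambda}{\boldsymbol{\lambda}}

\begin{document}
\title{Directional error control for the step-down Dunnett procedure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize{Many clinical trials compare several treatments with a common control, and the step-down Dunnett procedure is a standard way of analysing them. When a two-sided hypothesis is rejected, the treatment is declared better or worse than the control according to the sign of the observed difference. The closure principle bounds the probability of rejecting a true hypothesis, but it does not cover declarations with the wrong sign. Whether the nominal level holds for the two kinds of error together is a long-standing open problem. We prove that it does, for any number of treatments, arbitrary group sizes, every level, and known or estimated variance. More generally, the result holds for every step-down procedure with valid monotone critical values, including Holm's, when the normal or $t$ statistics have a one-factor correlation matrix with loadings of arbitrary signs. The proof combines the reflection principle, Anderson's inequality and a monotonicity property of studentised overshoots. A second argument gives the same conclusion when the inverse correlation matrix is diagonally dominant, which includes all Markov correlation structures.}
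\end{abstract}

\textsc{key words:} Closed testing; Comparisons with a control; Directional error; Familywise error rate; Total positivity

\section{\large{\textsf{INTRODUCTION}}}
A trial that compares several treatments with a control is expected to say which of them are better than the control and which are worse. Reporting a harmful treatment as beneficial is at least as serious as reporting an effect where there is none. A multiple testing procedure used for this purpose should therefore guard against both mistakes.

The single-step procedure of \cite{Dunnett55} does so, because it comes from simultaneous confidence intervals. Its step-down version \citep{Naik75,Marcus76,DT91} is uniformly more powerful and is usually preferred. Specifically, let
\begin{equation}\label{model}
\mathbf{X}=(X_1,\ldots,X_k)^{\prime}\sim\text{N}_k(\btheta,\Sigma),\qquad T_i=X_i/S,\qquad i=1,\ldots,k,
\end{equation}
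where $\Sigma$ is known, $S>0$ is independent of $\mathbf{X}$, and $\nu S^2\sim\chi^2_\nu$ for some $\nu\geq 1$. The case of known variance, $S=1$, is written $\nu=\infty$. The hypotheses are $H_i:\theta_i=0$. Fix $\alpha\in(0,1)$, and suppose that each nonempty $A\subseteq\{1,\ldots,k\}$ has a critical value $c_A>0$ such that
\begin{align}
&c_A\leq c_B\quad\text{whenever }A\subseteq B,\label{mono}\\
&\textstyle\Pr_{\btheta=\mathbf{0}}\left(\max_{i\in A}|T_i|\leq c_A\right)\geq 1-\alpha.\label{level}
\end{align}
The step-down procedure starts with $A=\{1,\ldots,k\}$. If $\max_{i\in A}|T_i|\leq c_A$, it stops. Otherwise it rejects the hypothesis $H_i$ in $A$ with the largest $|T_i|$, declares that $\theta_i$ has the sign of $T_i$, removes $i$ from $A$, and repeats while $A$ is nonempty. Equality in \eqref{level} gives the step-down Dunnett, or max-$t$, procedure, and Bonferroni critical values give the procedure of \cite{Holm79}. The combined error rate is
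\begin{equation*}
\CER(\btheta)=\textstyle\Pr_{\btheta}(\text{some }H_i\text{ with }\theta_iT_i\leq 0\text{ is rejected}).
\end{equation*}
It counts type I errors ($\theta_i=0$) together with directional, or type III, errors ($\theta_iT_i<0$).

The closure principle bounds only the first of these. \cite{Shaffer80} proved that the combined rate is at most $\alpha$ for independent statistics under a monotonicity condition on their distributions, and showed that the bound can fail for independent Cauchy statistics. \cite{Liu97} treated step-up tests with independent statistics. \cite{Finner99} used total positivity to cover a large class of closed procedures, including those based on $t$ statistics that are independent given the variance estimate. Comparisons with a control fall outside these results, because all the statistics share the control mean; see \cite{Shaffer02} for a review. \cite{Westfall13} studied the question numerically. They found no excess error in typical applications of the multivariate $t$ distribution, but did find some for closed tests of nearly collinear regression functions. Directional guarantees under dependence have been obtained for other procedures, by testing pairs of one-sided hypotheses \citep{Bauer86} or by modifying the critical values \citep{GuoRomano15}. Favourable numerical evidence is not decisive for correlated two-sided tests, as the counterexample of \cite{Dobriban26} for the Benjamini--Hochberg procedure shows. As far as we know, the question has remained open for the step-down Dunnett procedure, even with equal group sizes and known variance.

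We answer it in the affirmative. We show that $\CER(\btheta)\leq\alpha$ for all $\btheta$, $k$, $\alpha$ and $\nu$ in two settings, namely: (i) $\Sigma$ is a diagonal matrix plus a positive semidefinite matrix of rank at most one, which includes every one-way layout with a common control, and (ii) $\Sigma^{-1}$ is diagonally dominant. No change to the critical values is needed.

Section \ref{examples} explains where the difficulty lies. The two settings are treated in Sections \ref{factor} and \ref{dominant}, and Section \ref{application} translates the results to common designs. Section \ref{remarks} describes what remains open. Two auxiliary inequalities are proved in the Appendix.

\section{\large{\textsf{MOTIVATIONAL EXAMPLES}}}\label{examples}
Take $k=2$, $\theta_1=0$ and $\theta_2>0$, and use exact critical values $c_1=c_{\{1\}}$ and $c_{12}=c_{\{1,2\}}$. If $|T_1|\leq c_1$, an error occurs exactly when $T_2<-c_{12}$. If $|T_1|>c_1$, an error occurs unless the procedure stops at its first step. Hence
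\begin{equation}\label{two}
\CER(\btheta)=\alpha+\Pr(|T_1|\leq c_1,\,T_2<-c_{12})-\Pr(c_1<|T_1|\leq c_{12},\,|T_2|\leq c_{12}).
\end{equation}
The rate tends to $\alpha$ as $\theta_2\to\infty$, so no fixed part of the level is left over for directional errors. They have to be paid for by the last term in \eqref{two}, that is, by the protection which an unrejected false hypothesis gives to the others.

With a common control it is natural to condition on the control mean and on $S$, since the statistics then become independent. However, the statistics of the true hypotheses are then no longer centred, and the conditional tests do not have level $\alpha$. Positive dependence is not available either. If one treatment is better than the control and another is worse, their statistics are negatively correlated once both are oriented in the true direction.

The difficulty can be avoided at a price. Holm's method applied to the $2k$ one-sided hypotheses controls both kinds of error under any dependence, but it makes its $k$th rejection at one-sided level $\alpha/(k+1)$. The procedures studied here make it at one-sided level $\alpha/2$.

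\section{\large{\textsf{DIRECTIONAL ERROR CONTROL UNDER ONE-FACTOR DEPENDENCE}}}\label{factor}
Our main result is the following.

\begin{result}\label{main}
Let $1\leq\nu\leq\infty$ and $\Sigma=\blambda\blambda^{\prime}+\mathrm{diag}(\tau_1^2,\ldots,\tau_k^2)$, where $\blambda\in\mathbb{R}^k$ and all $\tau_i>0$. If the critical values satisfy \eqref{mono} and \eqref{level}, then $\mathrm{CER}(\btheta)\leq\alpha$ for every $\btheta\in\mathbb{R}^k$.
\end{result}

\subsection{Preliminaries}
A maximum over the empty set is taken to be zero, and we set $c_\emptyset=\min_ic_{\{i\}}$. Then \eqref{mono} and \eqref{level} also hold for the empty set. Call a set $A$ \emph{accepted} if $\max_{i\in A}|T_i|\leq c_A$.

No member of an accepted set $A$ is rejected. Indeed, suppose that $i$ is the first member of $A$ to be rejected, and that $B$ is the set of remaining indices at that step. Then $A\subseteq B$ and $|T_i|>c_B\geq c_A$, a contradiction. Thus, for any set $A$, random or not,
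\begin{equation}\label{protect}
A\text{ is accepted and }A\supseteq\{i:\theta_iX_i\leq 0\}\quad\Longrightarrow\quad\text{no error is made}.
\end{equation}

A nonnegative function $K$ is totally positive of order two ($\TP$) if $K(x,y)K(x',y')\geq K(x,y')K(x',y)$ for $x<x'$ and $y<y'$. Products of $\TP$ functions are $\TP$. We write $\Gamma\preceq\Gamma^*$ if $\Gamma^*-\Gamma$ is positive semidefinite. Three classical facts will be used.
\begin{itemize}
\item[(F1)] If $\Gamma\preceq\Gamma^*$ are covariance matrices, possibly singular, then every closed convex set that is symmetric about the origin has at least as much probability under $\text{N}(\mathbf{0},\Gamma)$ as under $\text{N}(\mathbf{0},\Gamma^*)$ \citep{Anderson55}.
\item[(F2)] Integrating out some of the arguments of a log-concave function gives a log-concave function \citep{Prekopa73}. In particular, a log-concave density has a log-concave survival function.
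\item[(F3)] If $K$ and $L$ are $\TP$, then so is $\int K(x,u)L(u,y)\,\text{d}u$. If the joint density of two variables is $\TP$, then the conditional distribution of either is stochastically nondecreasing in the other \citep{Karlin68}.
\end{itemize}

\subsection{Proof of Result \ref{main} in three steps}
Changing the sign of $X_i$, and with it those of $\theta_i$ and $\lambda_i$, affects neither the assumptions nor the error rate. We may therefore assume that all $\theta_i\geq0$. The proof consists of 1) splitting the coordinates at random into centred and positive ones, 2) showing that the worst case for the positive ones is an extreme configuration, and 3) bounding the extreme configurations. The strategy of reducing to parameters equal to zero or infinity goes back to \cite{Shaffer80}, and the use of total positivity for this purpose to \cite{Finner99}. Here the reduction is made after the random splitting, and is applied to realised values rather than to $\btheta$.

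\medskip
\noindent\textbf{\large{Step 1. Splitting the coordinates by reflection}}\\
Let $Y\sim\text{N}(0,1)$, let $B_1,\ldots,B_k$ be standard Brownian motions, and let all of these and $S$ be independent. We may write
\begin{equation*}
X_i=\lambda_iY+V_i(1),\qquad V_i(t)=\theta_i+\tau_iB_i(t).
\end{equation*}
Let $\zeta_i=\inf\{t\geq0:V_i(t)=0\}$ and $I=\{i:\zeta_i<1\}$. The set $I$ contains every $i$ with $\theta_i=0$, and $\Pr(\zeta_i=1)=0$.

From now on we condition on the paths $V_i$ stopped at $\min(\zeta_i,1)$. It suffices to show that the conditional probability of no error is at least $1-\alpha$. The conditioning fixes $I$ and does not affect $(Y,S)$. By the strong Markov property,
\begin{equation}\label{split}
X_i=\lambda_iY+R_i\quad(i\in I),\qquad X_j=\lambda_jY+v_j\quad(j\notin I),
\end{equation}
where the $v_j$ are positive constants and the $R_i\sim\text{N}(0,\rho_i^2)$ are independent of each other and of $(Y,S)$, with $\rho_i^2=\tau_i^2(1-\zeta_i)\in(0,\tau_i^2]$.

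We also condition on the sign of $Y$. Replacing $(Y,\blambda)$ by $(-Y,-\blambda)$ exchanges the two cases, so we treat only $Y>0$. Then $Y$ has density $2\phi(y)$ on $(0,\infty)$, where $\phi$ is the standard normal density.

An index $j\notin I$ with $\lambda_j\geq0$ has $X_j>0$ and cannot cause an error. For the remaining indices outside $I$, put
\begin{equation*}
J=\{j\notin I:\lambda_j<0\},\qquad b_j=|\lambda_j|,\qquad m_j=v_j/b_j,
\end{equation*}
so that $X_j=-b_j(Y-m_j)$ for $j\in J$. Let $U=\max_{i\in I}|\lambda_iY+R_i|$. For any vector $\mathbf{m}\in[0,\infty]^J$, define $J_{\mathbf{m}}(y)=\{j\in J:m_j<y\}$ and
\begin{equation}\label{Pi}
\Pi(\mathbf{m})=\Pr\left[\max\Big\{U,\max_{j\in J_{\mathbf{m}}(Y)}b_j(Y-m_j)\Big\}\leq c_{I\cup J_{\mathbf{m}}(Y)}\,S\right].
\end{equation}
At the actual values $m_j=v_j/b_j$, this is the probability that $I\cup J_{\mathbf{m}}(Y)$ is accepted. Almost surely, this set contains every $i$ with $\theta_iX_i\leq0$. By \eqref{protect}, it is enough to prove that $\Pi(\mathbf{m})\geq1-\alpha$ for all $\mathbf{m}$.

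\medskip
\noindent\textbf{\large{Step 2. Reducing to extreme configurations}}\\
We claim that
\begin{equation}\label{extreme}
\Pi(\mathbf{m})\geq\min\left\{\Pi(\mathbf{e}):\mathbf{e}\in\{0,\infty\}^J\right\}.
\end{equation}
This step uses \eqref{mono} but not \eqref{level}.

Suppose first that $\nu<\infty$. We use induction on the number of distinct values that the $m_j$ take in $(0,\infty)$. If there are none, there is nothing to prove. Otherwise let $z$ be the largest of these values, and let $x$ be the next largest, with $x=0$ if there is no other. Put
\begin{gather*}
J_0=\{j\in J:m_j\leq x\},\qquad J_1=\{j\in J:m_j=z\},\qquad c=c_{I\cup J_0},\qquad c^*=c_{I\cup J_0\cup J_1},\\
a=c^*\big/\max_{j\in J_1}b_j,\qquad W=\max\Big\{U,\max_{j\in J_0}b_j(Y-m_j)_+\Big\},
\end{gather*}
where $t_+=\max(t,0)$. By \eqref{mono}, $c\leq c^*$. Let $\mathbf{m}^{\infty}$ and $\mathbf{m}^{x}$ be obtained from $\mathbf{m}$ by changing the coordinates in $J_1$ to $\infty$ and to $x$, respectively. Both vectors have one fewer distinct value in $(0,\infty)$.

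On $\{Y\leq x\}$, the events in \eqref{Pi} for the three vectors coincide. Writing $\pi$ for the probability of this common part, we have
\begin{align*}
\Pi(\mathbf{m})&=\pi+\Pr(x<Y\leq z,\,W\leq cS)+\Pr(z<Y\leq z+aS,\,W\leq c^*S),\\
\Pi(\mathbf{m}^{\infty})&=\pi+\Pr(Y>x,\,W\leq cS),\\
\Pi(\mathbf{m}^{x})&=\pi+\Pr(x<Y\leq x+aS,\,W\leq c^*S).
\end{align*}
The function $y\mapsto\max_{j\in J_0}b_j(y-m_j)_+$ is nonnegative, nondecreasing and convex. Result \ref{exchange} in the Appendix therefore applies, and gives
\begin{equation*}
\Pi(\mathbf{m})\geq\min\{\Pi(\mathbf{m}^{\infty}),\Pi(\mathbf{m}^{x})\}.
\end{equation*}
This completes the induction.

For known variance, keep all the $c_A$ fixed and let $\nu\to\infty$, so that $S\to1$ in probability. Each of the variables $|\lambda_iY+R_i|$, and each $b_j(Y-m_j)$ with $m_j<\infty$, has a continuous distribution. Hence the maximum in \eqref{Pi} equals one of the finitely many positive numbers $c_A$ with probability zero. Both sides of \eqref{extreme} thus converge to their values for $S=1$, and \eqref{extreme} holds for $\nu=\infty$ as well.

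\medskip
\noindent\textbf{\large{Step 3. Bounding the extreme configurations}}\\
Let $\mathbf{e}\in\{0,\infty\}^J$ and $A=I\cup\{j\in J:e_j=0\}$. Put $G_i=\lambda_iY+R_i$ for $i\in I$ and $G_j=\lambda_jY$ for $j\in A\setminus I$. Then
\begin{equation*}
\Pi(\mathbf{e})=\Pr\Big(\max_{i\in A}|G_i|\leq c_AS\Big).
\end{equation*}
This event is unchanged when the signs of $Y$ and of all the $R_i$ are reversed. Its probability is therefore the same if we drop the conditioning on $Y>0$. Once that is done, $(G_i)_{i\in A}$ is a centred normal vector independent of $S$. Its covariance matrix is obtained from $\Sigma_{AA}$ by replacing $\tau_i^2$ with $\rho_i^2$ for $i\in I$, and with zero for $i\in A\setminus I$. Applying (F1) given $S$, and then \eqref{level}, we get
\begin{equation*}
\Pi(\mathbf{e})\geq\textstyle\Pr_{\btheta=\mathbf{0}}\left(\max_{i\in A}|T_i|\leq c_A\right)\geq1-\alpha.
\end{equation*}
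Together with \eqref{extreme}, this proves Result \ref{main}.\hfill$\square$

\section{\large{\textsf{DIAGONALLY DOMINANT PRECISION MATRICES}}}\label{dominant}
A multivariate form of Step 1 handles a second class of covariance matrices, and Step 2 is then not needed.

\begin{result}\label{second}
Let $\Sigma$ be positive definite, and suppose that $\Omega=\Sigma^{-1}$ satisfies $\Omega_{jj}\geq\sum_{l\neq j}|\Omega_{jl}|$ for all $j$. Let $S$ be any positive random variable independent of $\mathbf{X}$. If the critical values satisfy \eqref{mono} and \eqref{level}, then $\mathrm{CER}(\btheta)\leq\alpha$ for every $\btheta\in\mathbb{R}^k$.
\end{result}

The proof uses a Brownian motion that stays in each face of the orthant once it has reached it. Walks of this kind are used in discrepancy theory \citep{LovettMeka15}.

\begin{proof}
Changes of sign preserve diagonal dominance, so we again assume that all $\theta_i\geq0$. Let $\Sigma^A=\Sigma_{\cdot A}\Sigma_{AA}^{-1}\Sigma_{A\cdot}$ be the covariance matrix of $E(\mathbf{X}\mid\mathbf{X}_A)$, with $\Sigma^\emptyset=0$. Then $\Sigma^A\preceq\Sigma^B\preceq\Sigma$ for $A\subseteq B$, and the rows and columns of $\Sigma-\Sigma^A$ indexed by $A$ vanish.

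Define a process $\mathbf{M}(t)$, with zero set $I(t)=\{i:M_i(t)=0\}$, as follows. It starts at $\btheta$. While $I(t)=A$, it moves as a Brownian motion with covariance matrix $\Sigma-\Sigma^A$, until a further coordinate reaches zero. Coordinates that have reached zero stay there, so $I(t)$ is nondecreasing and changes at most $k$ times. Put
\begin{equation*}
I=I(1),\qquad\Gamma=\int_0^1\Sigma^{I(t)}\,\text{d}t\preceq\Sigma^{I}.
\end{equation*}
Given the path of $\mathbf{M}$, draw $\mathbf{G}\sim\text{N}_k(\mathbf{0},\Gamma)$, and take $S$ independent of both.

The process $\mathbf{M}$ is a continuous martingale whose quadratic variation satisfies $\langle\mathbf{M}\rangle_1=\Sigma-\Gamma$. For $\mathbf{u}\in\mathbb{R}^k$, the process $\exp\{\mathrm{i}\mathbf{u}^{\prime}\mathbf{M}(t)+\mathbf{u}^{\prime}\langle\mathbf{M}\rangle_t\mathbf{u}/2\}$ is a bounded martingale on $[0,1]$. Hence
\begin{equation*}
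E\exp[\mathrm{i}\mathbf{u}^{\prime}\{\mathbf{M}(1)+\mathbf{G}\}]=E\exp\{\mathrm{i}\mathbf{u}^{\prime}\mathbf{M}(1)-\mathbf{u}^{\prime}\Gamma\mathbf{u}/2\}=\exp(\mathrm{i}\mathbf{u}^{\prime}\btheta-\mathbf{u}^{\prime}\Sigma\mathbf{u}/2),
\end{equation*}
and we may take $\mathbf{X}=\mathbf{M}(1)+\mathbf{G}$. If $I$ is empty, then $\mathbf{G}=\mathbf{0}$, all $\theta_iX_i$ are positive, and no error is made. Assume from now on that $I$ is nonempty, and let $J$ be its complement.

We next show that, almost surely,
\begin{equation}\label{maxprinciple}
|G_j|\leq\max_{i\in I}|G_i|,\qquad j\in J.
\end{equation}
Since $\Gamma\preceq\Sigma^I$, the vector $\mathbf{G}$ lies in the column space of $\Sigma_{\cdot I}$. Thus $(\Omega\mathbf{G})_J=\mathbf{0}$, that is, $\mathbf{G}_J=-\Omega_{JJ}^{-1}\Omega_{JI}\mathbf{G}_I$. For $\varepsilon>0$, let $\mathbf{g}$ solve $\Omega_{JJ}\mathbf{g}+\varepsilon\mathbf{g}=-\Omega_{JI}\mathbf{G}_I$, and choose $j\in J$ to maximise $|g_j|$. If $|g_j|>\max_{i\in I}|G_i|$, the $j$th equation gives
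\begin{equation*}
(\Omega_{jj}+\varepsilon)|g_j|\leq\sum_{l\neq j}|\Omega_{jl}|\,|g_j|,
\end{equation*}
which contradicts diagonal dominance. Letting $\varepsilon\to0$ proves \eqref{maxprinciple}.

The set $A=I\cup\{j:X_j\leq0\}$ contains every $i$ with $\theta_iX_i\leq0$. For $i\in I$ we have $X_i=G_i$. For $j\in A\setminus I$ we have $G_j<X_j\leq0$, because $M_j(1)>0$. By \eqref{maxprinciple}, $\max_{i\in A}|X_i|=\max_{i\in I}|G_i|$. Since $c_I\leq c_A$, the set $A$ is accepted whenever $\max_{i\in I}|G_i|\leq c_IS$. Given the path of $\mathbf{M}$, this has probability at least $1-\alpha$, by $\Gamma_{II}\preceq\Sigma_{II}$, (F1) and \eqref{level}. The conclusion follows from \eqref{protect}.
\end{proof}

\section{\large{\textsf{APPLICATIONS}}}\label{application}
\subsection{Comparisons with a control}
Consider independent normal samples of sizes $n_0,n_1,\ldots,n_k$, with means $\mu_0,\mu_1,\ldots,\mu_k$ and common variance $\sigma^2$, where group $0$ is the control. Let $\bar Z_i$ be the sample means, and let $\widehat{\sigma}^2$ be the pooled variance estimate, on $\nu=\sum_{i=0}^k(n_i-1)\geq1$ degrees of freedom. Dunnett's statistics are
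\begin{equation*}
T_i=\frac{\bar Z_i-\bar Z_0}{\widehat{\sigma}\,d_i},\qquad d_i=(1/n_i+1/n_0)^{1/2}.
\end{equation*}
They have the form \eqref{model}, with $\Sigma$ as in Result \ref{main} and
\begin{equation*}
S=\frac{\widehat{\sigma}}{\sigma},\qquad\theta_i=\frac{\mu_i-\mu_0}{\sigma d_i},\qquad\lambda_i=\left(\frac{n_i}{n_i+n_0}\right)^{1/2},\qquad\tau_i^2=1-\lambda_i^2.
\end{equation*}
The step-down Dunnett procedure takes $c_A$ to be the $1-\alpha$ quantile of $\max_{i\in A}|T_i|$ when $\btheta=\mathbf{0}$. These values satisfy \eqref{mono} and \eqref{level}, and they give $\CER(\mathbf{0})=\alpha$. Result \ref{main} therefore yields the following.

\begin{result}
For any $k$, any group sizes with $\nu\geq1$ and any $\alpha\in(0,1)$, the probability that the two-sided step-down Dunnett procedure rejects a true hypothesis or declares a wrong direction is at most $\alpha$, whatever the values of $\mu_0,\ldots,\mu_k$ and $\sigma$. The bound is attained when all the means are equal. The same holds when $\sigma$ is known.
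\end{result}

The upper bound also holds for Holm's procedure applied to these statistics, and for its refinement based on the inequality of \cite{Sidak67}. Result \ref{main} does not require $\Sigma$ to have a unit diagonal. It therefore covers weighted procedures too, in which the statistics are $w_iT_i$ for fixed $w_i>0$.

\subsection{Markov correlation structures}
Suppose that $\Sigma$ is a correlation matrix with $\Sigma_{ij}=r_ir_{i+1}\cdots r_{j-1}$ for $i<j$, where all $|r_i|<1$. This includes first-order autoregressive correlation. It also includes the correlation $(n_i/n_j)^{1/2}$ between means over nested subgroups of sizes $n_1<\cdots<n_k$. The matrix $\Omega$ is tridiagonal and, with $r_0=r_k=0$,
\begin{equation*}
\Omega_{jj}=\frac{1}{1-r_{j-1}^2}+\frac{1}{1-r_j^2}-1,\qquad\Omega_{j,j+1}=-\frac{r_j}{1-r_j^2}.
\end{equation*}
Consequently,
\begin{equation*}
\Omega_{jj}-\sum_{l\neq j}|\Omega_{jl}|=\frac{1}{1+|r_{j-1}|}+\frac{1}{1+|r_j|}-1>0,
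\end{equation*}
and Result \ref{second} applies.

\section{\large{\textsf{CONCLUDING REMARKS}}}\label{remarks}
In the normal one-way layout, the directions reported after a two-sided step-down Dunnett test are covered by its nominal level. The proof makes the balance in \eqref{two} precise. A false hypothesis can add a directional error only in the tail of the common factor, and in that tail the larger critical value which it brings is worth the most.

We have not settled the corresponding question for the max-$t$ procedure with an arbitrary covariance matrix, nor for stepwise range tests of all pairwise differences. In those problems the statistics with the wrong sign are not governed by a single factor, and \eqref{maxprinciple} can fail. Step-up procedures are not covered either, because their acceptance regions are not convex and (F1) does not apply to them.

\appendix
\section{\large{\textsf{APPENDIX}}}
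\begin{aresult}\label{overshoot}
Let $Y$ and $S$ be positive random variables. Suppose that $Y$ has a positive log-concave density on $(0,\infty)$, and that the conditional distribution of $S$ given $Y=y$ is stochastically nondecreasing in $y$. Then, for $a>0$ and $0\leq x<z$,
\begin{equation*}
\Pr(Y\leq z+aS\mid Y>z)\geq\Pr(Y\leq x+aS\mid Y>x).
\end{equation*}
\end{aresult}

\begin{proof}
The function $\Lambda(y)=-\log\Pr(Y>y)$ is a continuous increasing bijection of $[0,\infty)$, and it is convex by (F2). Its inverse is therefore increasing and concave. Let $\psi(y,\cdot)$ be the conditional quantile function of $S$ given $Y=y$, which is nondecreasing in $y$. Let $\eta$ be standard exponential and let $\xi$ be uniform on $(0,1)$, independent of $\eta$. For $t\geq0$, put
\begin{equation*}
Y_t=\Lambda^{-1}\{\Lambda(t)+\eta\},\qquad S_t=\psi(Y_t,\xi).
\end{equation*}
Then $(Y_t,S_t)$ has the distribution of $(Y,S)$ given $Y>t$. We have $Y_z\geq Y_x$, and hence $S_z\geq S_x$. By concavity of $\Lambda^{-1}$, we also have $Y_z-z\leq Y_x-x$. Thus $Y_x-x\leq aS_x$ implies $Y_z-z\leq aS_z$.
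\end{proof}

\begin{aresult}\label{exchange}
Let $Y$, $S$ and $R_i$, $i\in I$, be independent, where $I$ is finite. Suppose that $Y$ has density $2\phi$ on $(0,\infty)$, that $\nu S^2\sim\chi^2_\nu$ with $S>0$ and $1\leq\nu<\infty$, and that $R_i\sim\mathrm{N}(0,\rho_i^2)$ with $\rho_i>0$. Let $\lambda_i\in\mathbb{R}$, let $g:(0,\infty)\to[0,\infty)$ be nondecreasing and convex, and put
\begin{equation*}
W=\max\Big\{g(Y),\max_{i\in I}|\lambda_iY+R_i|\Big\}.
\end{equation*}
Then, for $0<c\leq c^*$, $a>0$ and $0\leq x<z$,
\begin{multline*}
\Pr(x<Y\leq z,\,W\leq cS)+\Pr(z<Y\leq z+aS,\,W\leq c^*S)\\
\geq\min\left\{\Pr(Y>x,\,W\leq cS),\ \Pr(x<Y\leq x+aS,\,W\leq c^*S)\right\}.
\end{multline*}
\end{aresult}

\begin{proof}
For $y,u>0$, let
\begin{equation*}
F(y,u)=\Pr(W\leq u\mid Y=y)=\mathbf{1}\{g(y)\leq u\}\prod_{i\in I}\Pr(|\lambda_iy+R_i|\leq u).
\end{equation*}
We first check that $F$ is log-concave and $\TP$. The indicator is log-concave because $g$ is convex, and it is $\TP$ because $g$ is nondecreasing. Each other factor is the integral over $r$ of a normal density times the indicator of the convex set $\{(y,u,r):|\lambda_iy+r|\leq u\}$, so it is log-concave by (F2). Further, the density of $|\lambda_iy+R_i|$ at $v>0$ is
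\begin{equation*}
\frac{2}{\rho_i}\,\phi\left(\frac{v}{\rho_i}\right)\exp\left(-\frac{\lambda_i^2y^2}{2\rho_i^2}\right)\cosh(\kappa yv),\qquad\kappa=\frac{|\lambda_i|}{\rho_i^2}.
\end{equation*}
This is $\TP$ in $(y,v)$, since
\begin{equation*}
\frac{\partial^2}{\partial y\,\partial v}\log\cosh(\kappa yv)=\kappa\tanh(\kappa yv)+\frac{\kappa^2yv}{\cosh^2(\kappa yv)}\geq0.
\end{equation*}
Composing it with the $\TP$ function $\mathbf{1}\{v\leq u\}$ shows, by (F3), that each factor is $\TP$ in $(y,u)$.

The density of $S$ is $h(s)\propto s^{\nu-1}\exp(-\nu s^2/2)$. It is log-concave because $\nu\geq1$. Also, $h(u/\gamma)$ is $\TP$ in $(u,\gamma)\in(0,\infty)^2$, because the mixed derivative of its logarithm is $2\nu u/\gamma^3>0$. For $\gamma>0$, define
\begin{equation*}
f_\gamma(y,s)=2\phi(y)h(s)F(y,\gamma s),\qquad q_\gamma(y)=\int_0^\infty f_\gamma(y,s)\,\text{d}s=\frac{2\phi(y)}{\gamma}\int_0^\infty F(y,u)h(u/\gamma)\,\text{d}u,
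\end{equation*}
and
\begin{equation*}
Q_\gamma(t)=\int_t^\infty q_\gamma(y)\,\text{d}y=\Pr(Y>t,\,W\leq\gamma S),\qquad N(t)=\Pr(t<Y\leq t+aS,\,W\leq c^*S).
\end{equation*}
The function $q_\gamma(y)$ is positive, and it is $\TP$ in $(y,\gamma)$ by (F3). Hence $q_{c^*}/q_c$ is nondecreasing, which gives
\begin{equation}\label{gain}
\frac{Q_{c^*}(z)}{Q_{c^*}(x)}\geq\frac{Q_c(z)}{Q_c(x)}=:\omega\in(0,1).
\end{equation}

Given $W\leq c^*S$, the density of $(Y,S)$ is proportional to $f_{c^*}$, which is log-concave and $\TP$. By (F2) and (F3), this conditional distribution satisfies the assumptions of Result \ref{overshoot}. Therefore
\begin{equation}\label{loss}
\frac{N(z)}{Q_{c^*}(z)}\geq\frac{N(x)}{Q_{c^*}(x)}.
\end{equation}
From \eqref{gain} and \eqref{loss}, $N(z)\geq\omega N(x)$. The left-hand side of the asserted inequality is thus
\begin{equation*}
Q_c(x)-Q_c(z)+N(z)\geq(1-\omega)Q_c(x)+\omega N(x)\geq\min\{Q_c(x),N(x)\}.\qedhere
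\end{equation*}
\end{proof}

\end{document}
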